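\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\done}{\begin{flushright} $\square$ \end{flushright}}

\begin{document}

\title{Monotone quantities for the inverse mean curvature flow and the uniqueness of the Hawking mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{\Large{Introduction}}

\vspace{1pc}
\noindent In a three manifold of nonnegative scalar curvature, the Hawking mass [H]
\begin{equation} \label{hawking}
 m_H = \Big( \frac{|\Sigma|}{16\pi} \Big)^{1/2} \Big( \frac{\chi(\Sigma)}{2} - \frac{1}{16\pi} \int_\Sigma H^2 \, d\mu \Big)
\end{equation}
of a closed connected surface does not decrease when the surface moves outward with speed $1/H$ [G]. This fact drives the proof of the Riemannian Penrose inequality proposed in [JW] and carried out in [HI]. The flow makes sense in every dimension. But Geroch's computation ends with the Gauss--Bonnet theorem, and no replacement for (\ref{hawking}) has been found in higher dimensions.

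[Br] proves the Penrose inequality by another method. [BL] extends that method to dimensions less than eight, and points to the Gauss--Bonnet theorem as the obstacle to extending the first one; see also the survey [Ma]. [MTX] gives integrals of Hawking type that converge to the total mass in all dimensions. To our knowledge, it has not been decided whether some expression of this kind is monotone in higher dimensions, nor whether (\ref{hawking}) is the only one in dimension three.

We answer both questions for the \emph{local functionals}
\begin{equation} \label{local}
 F = \Phi( I_1, \ldots , I_d ), \qquad I_i = \int_\Sigma f_i \, d\mu .
\end{equation}
Here the $f_i$ are arbitrary smooth invariants of the hypersurface and the ambient metric, of any order, and $\Phi$ is real analytic on a convex open set. The answer is as follows.

\vspace{1pc}
\emph{A local functional that is monotone under the inverse mean curvature flow in all manifolds of nonnegative scalar curvature is a function of the area and the Hawking mass if the ambient dimension is three. In every higher dimension it is a function of the area alone.}

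\vspace{1pc}
In section 1, we eliminate the normal derivatives of the metric and reduce monotonicity to an inequality on the hypersurface. In section 2, we show that the hypersurfaces on which this inequality will be tested occur along smooth flows that start at the horizon of an asymptotically flat manifold. The collars used there are close to those of [Ba] and [MS]. Section 3 lowers the order of a monotone functional step by step, using oscillations as in the theory of null Lagrangians [BCO], and arrives at a normal form. The last section has three applications. The first is the classification above. The second shows that in higher dimensions no local functional that detects the mass is monotone, even on flows from a horizon, and that no other speed depending on the principal curvatures does better on the same hypersurfaces. The third treats functionals that scale like a mass. For these we need no analyticity, and monotonicity fails in scalar flat metrics arbitrarily close to the Euclidean one.

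Nonlocal quantities, such as the masses of Bartnik and of Brown and York, are not of the form (\ref{local}), and our results do not apply to them.

\section{Structure equations of a hypersurface}

Fix a closed connected manifold $\Sigma$ of dimension $n \geq 2$. By a \emph{hypersurface} we mean an embedding of $\Sigma$ in a Riemannian manifold $(M^{n+1}, G)$, with a unit normal for which the mean curvature $H$ is positive. Let $g$, $d\mu$, $S$ be the induced metric, its area element and its scalar curvature. Let $A$ be the second fundamental form, $B = A - \frac{H}{n} g$ its trace free part, and $R$ the scalar curvature of $G$.

In Gaussian coordinates $G = d\rho^2 + g(\rho)$. Put $g_j = \partial_\rho^j g(0)$, so that $g_0 = g$ and $g_1 = 2A$. Any finite number of the $g_j$ can be prescribed, and along $\Sigma$
\begin{equation} \label{gauss}
 R = S - \tr g_2 + 3|A|^2 - H^2 .
\end{equation}

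\begin{definition}
A local invariant is a function on $\Sigma$ that is computed in every chart by one and the same smooth function, defined whenever $H > 0$, of finitely many derivatives of finitely many $g_j$. A local functional is an expression \textnormal{(\ref{local})} in which the $f_i$ are local invariants, and $\Phi$ is real analytic on a convex open set containing the values of $I = (I_1, \ldots, I_d)$ on the hypersurfaces under consideration.
\end{definition}

Every scalar formed smoothly from $A$, the curvature of $G$ and their covariant derivatives is a local invariant. The area $|\Sigma|$ may be one of the $I_i$. Since $\Sigma$ is fixed, its characteristic numbers are constants.

A \emph{speed} $N$ is a smooth positive $O(n)$ invariant function of the shape operator, defined at least near the positive multiples of the identity. The main example is $N = 1/H$. A dot will denote the derivative under the normal variation with speed $N$. The vector field
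\[ N \partial_\rho + Y, \qquad Y = - \int_0^\rho \operatorname{grad}_{g(\rho')} N \, d\rho' , \]
extends this variation and preserves the Gaussian form of $G$ to first order. Hence $\dot g(\rho) = N \partial_\rho g(\rho) + \mathcal{L}_Y g(\rho)$, and
\begin{equation} \label{tower}
 \dot g_j = N g_{j+1} + ( \, \mbox{terms in } N, \, g_0, \ldots, g_{j-1} \, ).
\end{equation}
We also have the usual formulas
\begin{align}
 \dot g &= 2N \big( B + \tfrac{H}{n} g \big), \label{var1} \\
 \dot H &= - \Delta N + \tfrac12 N \big( S - R - |B|^2 - \tfrac{n+1}{n} H^2 \big), \label{var2}
\end{align}
which hold for any normal variation.

The sets of metrics that we use must allow perturbations with large first derivatives. Let $\| \cdot \|_k$ denote the $C^k$ norm.

\begin{definition}
A set $\mathcal{G}$ of metrics on $\Sigma$ is flexible if it is open and path connected in the $C^\infty$ topology, and each $g \in \mathcal{G}$ has an $\epsilon > 0$ such that $\mathcal{G}$ contains every metric $\tilde g$ with the same area element as $g$ and
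\begin{equation} \label{flex}
 \| \tilde g - g \|_0^2 \, \| \tilde g - g \|_2 < \epsilon .
\end{equation}
Given a flexible $\mathcal{G}$, an open interval $J \subset (0, \infty)$ and $0 < \delta \leq \infty$, the box $\mathcal{B}$ is the set of all hypersurfaces with
\[ g \in \mathcal{G}, \qquad H(\Sigma) \subset J, \qquad |B| < \delta, \qquad R > 0 \mbox{ along } \Sigma . \]
We put $\mathcal{U} = \mathcal{G} \times C^\infty(\Sigma, J)$.
\end{definition}

Suppose $F$ and $N$ are defined on a box $\mathcal{B}$, and $\dot F \geq 0$ there. Let the $f_i$ involve only $g_0, \ldots, g_l$, with $l \geq 1$. Add to $g_{l+1}$ a symmetric tensor $e$, arbitrary if $l \geq 2$ and trace free if $l = 1$. By (\ref{gauss}) the hypersurface remains in $\mathcal{B}$. By (\ref{tower}), $\dot F$ changes by the derivative of $F$ with respect to $g_l$ in the direction $Ne$. This is linear in $e$ and bounded below, so it is zero.

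If $l \geq 2$, the values of $g_l$ allowed in $\mathcal{B}$ form a convex set, and therefore $F$ does not depend on $g_l$. We may then substitute in the $f_i$ the value $g_l = 0$ if $l \geq 3$, or the multiple of $g$ that makes $R = 1$ if $l = 2$. This lowers $l$ and does not change $F$ on $\mathcal{B}$. Since $\mathcal{B}$ is open, it does not change $\dot F$ either. When $l = 1$ is reached, the same argument shows that $F$ does not depend on $B$, and we substitute $B = 0$.

Now the $I_i$ are functions of $(g, H)$. Write their first variations as
\[ \delta I_i = \int ( \langle T_i, \delta g \rangle + P_i \, \delta H ) \, d\mu , \]
and let $E_i$ be the trace free part of $T_i$. With $c = \nabla \Phi (I(g,H))$, put
\[ T = \sum c_i T_i, \qquad E = \sum c_i E_i, \qquad P = \sum c_i P_i . \]
By (\ref{var1}) and (\ref{var2}), $R$ enters $\dot F$ only through the term $-\frac12 \int N P R \, d\mu$. By (\ref{gauss}), $R$ can be any positive function. This forces $P \leq 0$, and we may also let $R$ tend to $0$.

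We have proved the following.

\begin{proposition} \label{reduce}
Let $F$ be a local functional with $\dot F \geq 0$ on a box $\mathcal{B}$. Then on $\mathcal{B}$ it is a local functional of $(g,H) \in \mathcal{U}$ alone. At every point of $\mathcal{U}$ we have $P \leq 0$, and for every trace free $B$ with $|B| < \delta$,
\begin{align}
 \int \Big( \, 2N \langle E, B \rangle &+ \tfrac{2}{n} N H \tr T - P \Delta N \notag \\
 &+ \tfrac12 N P \big( S - |B|^2 - \tfrac{n+1}{n} H^2 \big) \Big) \, d\mu \; \geq \; 0 . \label{ineq}
\end{align}
\end{proposition}

\section{Structure equations of the flow}

Consider on the product of an interval and $\Sigma$ a metric
\begin{equation} \label{normal}
 G = r^2 ( u^2 ds^2 + \gamma_s ), \qquad r = e^s,
\end{equation}
where $u > 0$ and the area element of $\gamma_s$ does not depend on $s$. The \emph{leaves} $s = $ constant have $H = n/(ru)$. Thus they move by inverse mean curvature in the time $t = ns$. Put $v = u^{-2}$, and let a prime denote $\partial_s$. Then (\ref{var2}) becomes
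\begin{equation} \label{scal}
 r^2 R = S_\gamma - n(n-1) v - \tfrac14 v |\gamma'|^2 - 2 \frac{\Delta_\gamma u}{u} - n v' .
\end{equation}

Every hypersurface agrees to any given finite order with a leaf of such a metric. Indeed, the flow equation has a formal power series solution in $t$. Truncate it at a high order and follow the normal trajectories of the resulting foliation. The metric takes the form $U^2 dt^2 + g(t)$, where the area element of $g(t)$ is $e^t (1 + O(t^l)) \, d\mu$ with $l$ as large as we please. Multiplying $g(t)$ by a function $1 + O(t^l)$ removes the error and gives (\ref{normal}).

If $\gamma_s$ is a fixed unit round metric and $v = 1 - 2m(r) r^{1-n}$, then (\ref{scal}) reads
\begin{equation} \label{radial}
 R = 2n \, r^{-n} \, \frac{dm}{dr} .
\end{equation}
For constant $m$ this is the Schwarzschild metric of mass $m$, with horizon at $r^{n-1} = 2m$.

\begin{definition}
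An exterior region is a metric \textnormal{(\ref{normal})} on $\{ r > r_h \} \times S^n$ with $R \geq 0$ that is a Schwarzschild metric with horizon $r = r_h$ for $r$ near $r_h$, and a Schwarzschild metric for large $r$.
\end{definition}

An exterior region is asymptotically flat, and its leaves form a smooth inverse mean curvature flow from the horizon to infinity.

\begin{proposition} \label{realize}
Let $r_0 > 0$ and $0 < v_0 < 1$. There is a box $\mathcal{B}$ such that

$1.$ $\mathcal{G}$ contains a round metric of radius $r_0$, and $J$ contains $H_0 = n \sqrt{v_0}/r_0$.

$2.$ Every hypersurface in $\mathcal{B}$ agrees to any given finite order with a leaf of an exterior region.
\end{proposition}

\noindent \emph{Proof}

1. Define the \emph{action} of a continuous, piecewise smooth path $\gamma_s$ of metrics with a common area element to be
\[ \int \big( 1 + \max |S_\gamma| + \max |\gamma'|^2 \big) \, ds . \]
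Suppose $\gamma$ and $\gamma + e$ have the same area element, with $\|e\|_0$ small. Rescale $\gamma + \theta e$, $0 \leq \theta \leq 1$, conformally so that it has this area element too. The $\theta$ derivative of the resulting path is $O(\|e\|_0)$. Its scalar curvature is $O(1 + \|e\|_2)$, because $\|e\|_1^2 \leq C \|e\|_0 \|e\|_2$. When the path is traversed in the time $\|e\|_0 (1 + \|e\|_2)^{-1/2}$, its action is at most
\begin{equation} \label{action}
 C_\gamma \, \|e\|_0 \, (1 + \|e\|_2)^{1/2} .
\end{equation}

Choose $\epsilon > 0$ so small that $v_{\pm} = v_0 e^{\pm 4 \epsilon}$ satisfy $n \epsilon < v_-$ and $v_+ < 1 - n \epsilon$. Consider the metrics $r^2 \gamma$ for which $|\log (r/r_0)| < \epsilon$ and $\gamma$ is joined to some unit round metric by a path of action less than $\epsilon$. They form an open set. For by [Mo], a metric near $r^2 \gamma$ is isometric to $\tilde r^2 \tilde\gamma$, where $\tilde r$ is near $r$ and $\tilde\gamma$ is near $\gamma$ with the same area element, and then (\ref{action}) applies. Let $\mathcal{G}$ be the path component of a round metric of radius $r_0$. It is flexible, again by (\ref{action}). Let $J$ be the interval $|\log (H/H_0)| < \epsilon$, and let $\delta$ be arbitrary.

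2. Realize the given hypersurface, to the given order, as the leaf $s = s_0$ of a metric (\ref{normal}), where $\gamma_{s_0}$ has the volume of the unit sphere. On this leaf $R > 0$ and $v_- < v < v_+$. Take an interval around $s_0$ so short that these inequalities hold throughout, and that the metrics $\gamma$ at its two ends are still joined to round metrics with action less than $\epsilon$.

We continue beyond the right end in two steps. First keep $\gamma$ fixed, and let $v$ decrease linearly in $s$ to the constant $v_-$. If this is done fast enough, $R > 0$ by (\ref{scal}). Next let $\gamma$ follow a path of action less than $\epsilon$ to a round metric, and rest there for a short time. Choose a smooth function $\ell(s)$ that exceeds the integrand of the action and has $\int \ell \, ds < \epsilon$. During this step let $v$ depend only on $s$, with $v' = -n \ell$. Then $0 < v < 1$, and (\ref{scal}) gives $R > 0$. Beyond the left end we do the same, with $v$ rising to $v_+$ and above as $s$ decreases.

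The path $(\gamma, v)$ has finitely many corners, none at $s_0$. Near a corner $s_1$ write $\gamma_s = \gamma_{s_1} \exp h_s$ with $h_s$ trace free, and mollify $(h, v)$ in $s$ on a small interval. The values and their derivatives along $\Sigma$ change arbitrarily little. The $s$ derivative stays arbitrarily close to the segment joining the two one sided derivatives. The right side of (\ref{scal}) is concave in $(\gamma', v')$, so $R > 0$ is preserved.

Near both ends the metric is now rotationally symmetric, with $m > 0$ and $dm/dr > 0$. Extend $m$ to a positive nondecreasing function that is locally constant outside a slightly larger interval, keeping $v > 0$ on that interval. Continuing inward to the horizon, we obtain an exterior region by (\ref{radial}).
\done

\section{Monotone functionals}

Throughout this section $\dot F \geq 0$ on a box $\mathcal{B}$, and $F$ is written as in \emph{Proposition \ref{reduce}}. Among all such expressions of $F$ on $\mathcal{U}$ we choose one with the least $d$. A \emph{jet} means a jet of $(g,H)$ in a chart, of sufficiently high order, in which the value of $H$ lies in $J$. The order of a differential expression refers to its restriction to these jets.

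\subsection{Oscillations}

In a chart write $g = e^{\alpha} \exp y$, where $y$ is a symmetric trace free matrix. Changing $y$ does not change $d\mu$. Let $\psi = (\psi^a)$ be the list of the components of $(\alpha, y, H)$, and let $\mathcal{E}_a$ be the corresponding Euler--Lagrange expressions of one of the $I_i$. Up to invertible linear maps that depend only on the value of $g$, those for $\alpha$, $y$ and $H$ are $\tr T_i$, $E_i$ and $P_i$ respectively.

The first fact is of a familiar type [BCO]. We include the short proof.

\begin{proposition} \label{osc}
Suppose $\mathcal{E}_a$ has order at most $k$ in $\psi^a$, where $k \geq 1$. Let $\eta_\omega$ be functions supported in a fixed compact subset of the chart, bounded in $C^k$, and tending uniformly to $0$ as $\omega \to \infty$. Put $\psi_\omega = \psi + \eta_\omega e_a$, where $e_a$ is the coordinate vector.

$1.$ $I_i(\psi_\omega) \to I_i(\psi)$, and $\mathcal{E}_b(\psi_\omega) \to \mathcal{E}_b(\psi)$ as distributions for every $b$.

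$2.$ Suppose $\mathcal{E}_b$ also has order at most $k$ in $\psi^a$. Then for each jet $j$ and covector $\xi$, the function $t \mapsto \mathcal{E}_b( j + t \, \xi^k e_a )$ is affine. Here $t \, \xi^k$ is added to the $k$ th derivative of $\psi^a$.
\end{proposition}

\noindent \emph{Proof}

1. The functions $\mathcal{E}_a(\psi + \theta \eta_\omega e_a)$, $0 \leq \theta \leq 1$, are uniformly bounded. This gives the first claim. For a test function $\zeta$, the symmetry of the second variation gives
\[ \int \zeta \, \big( \mathcal{E}_b(\psi_\omega) - \mathcal{E}_b(\psi) \big) \, dx = \int_0^1 \!\! \int \eta_\omega \, \frac{\partial}{\partial \epsilon} \Big|_{0} \mathcal{E}_a ( \psi + \theta \eta_\omega e_a + \epsilon \zeta e_b ) \, dx \, d\theta . \]
The factor that multiplies $\eta_\omega$ is again uniformly bounded.

2. Take $\psi$ with jet $j$ at the origin. Let $\eta_\omega = \omega^{-k} \beta(x) \, p(\omega \, \xi \cdot x)$, where $p$ is periodic and $\beta$ is a cutoff with $\beta(0) = 1$. The weak limit of $\mathcal{E}_b(\psi_\omega)$ is obtained by averaging over the period. By 1., the mean of $\mathcal{E}_b( j + q(\theta) \xi^k e_a )$ is therefore $\mathcal{E}_b(j)$, where $q = p^{(k)}$ is an arbitrary smooth periodic function of mean zero. Let $q$ approach a function with two values $t_1 < 0 < t_2$. The difference quotients at $t_1$ and $t_2$, taken from $t = 0$, are then equal, which is the claim.
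\done

The second fact lets us pass from the combinations $E$, $P$ to the individual $E_i$, $P_i$. It is the only place where $\Phi$ must be analytic.

\begin{proposition} \label{span}
Fix a jet $j$. Let $(g,H)$ range over the elements of $\mathcal{U}$ that have the jet $j$ at some point, in some chart. Then the vectors $c = \nabla \Phi(I(g,H))$ span $\mathbb{R}^d$.
\end{proposition}

\noindent \emph{Proof}

We first note that finitely many given jets occur together, at distinct points, in some element of $\mathcal{U}$. For $H$ this is clear. Take $g \in \mathcal{G}$ and a germ of metric $\tilde g$. Choose coordinates for each in which the determinant is $1$ and the value at the origin is the identity, so that $g = \exp y$ and $\tilde g = \exp \tilde y$. Replace $y$ by $y + \beta(x/\rho)(\tilde y - y)$, where the cutoff $\beta$ is $1$ near the origin. The change in the metric is $O(\rho)$ in $C^0$ and $O(\rho^{-1})$ in $C^2$. Thus (\ref{flex}) holds for small $\rho$.

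No nontrivial linear combination of the $(T_i, P_i)$ vanishes on all jets. Otherwise the same combination of the $I_i$ is constant on $\mathcal{U}$, and restricting $\Phi$ to a hyperplane lowers $d$. Hence the $(T_i, P_i)$ are already linearly independent on some finite set of jets. Take $(g,H) \in \mathcal{U}$ that has these jets, and has the jet $j$ at one more point $x$. The differential of $I$ is surjective on the variations supported away from $x$. So the values of $I$ in question fill an open set.

If $\nabla \Phi$ were orthogonal to a vector $a \neq 0$ on this open set, it would be so everywhere, by analyticity. Since its domain is convex, $\Phi$ would factor through $\mathbb{R}^d / \mathbb{R} a$. This again lowers $d$.
\done

\subsection{Normal form}

\begin{theorem} \label{main}
Let $F$ be a local functional such that $\dot F \geq 0$ on a box $\mathcal{B}$, for some speed $N$.

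$1.$ There are smooth functions $\phi_i$ on $J$ such that on $\mathcal{U}$
\[ I_i = \int \phi_i(H) \, d\mu + \textnormal{constant} . \]

$2.$ If $n \geq 3$, then $F$ is a function of the area on $\mathcal{B}$.
\end{theorem}

\noindent \emph{Proof}

1. For a real number $t$, a covector $\xi \neq 0$ and a cutoff $\beta$, put
\begin{equation} \label{wave}
 \eta_\omega = t \, \omega^{-k} \beta(x) \cos ( \theta - k \pi/2 ), \qquad \theta = \omega \, \xi \cdot x .
\end{equation}
As $\omega \to \infty$, its derivatives of order less than $k$ tend uniformly to $0$. Its $k$ th derivative is $t \beta \cos \theta \; \xi^k + o(1)$.

\vspace{1pc}
(a) \emph{The $P_i$ have order $0$ in $H$.}

Suppose they all have order at most $k$ in $H$, with $k \geq 1$. Let $\sigma_i$ be the slope of $P_i$ on the line of \emph{Proposition \ref{osc}} through a jet $j$. Take $(g,H) \in \mathcal{U}$ with jet $j$ at the origin, and add (\ref{wave}) to $H$, with $\beta(0) = 1$. For large $\omega$ we remain in $\mathcal{U}$. The $I_i$ converge to their original values, and hence so does $c$. The value of $P$ at the origin tends to $P(0) + t \sum c_i \sigma_i$. This is nonpositive for every $t$, so $\sum c_i \sigma_i = 0$. By \emph{Proposition \ref{span}}, each $\sigma_i$ is $0$. The tensors $\xi^k$ span the symmetric tensors, so the $P_i$ have order at most $k-1$. Now repeat.

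\vspace{1pc}
(b) \emph{The $P_i$ and $E_i$ have order at most $1$ in $y$.}

Suppose they all have order at most $k$ in $y$, with $k \geq 2$. Add (\ref{wave}) to one component of $y$. The resulting metrics $g_\omega$ have the same area element as $g$, converge to $g$ in $C^1$, and are bounded in $C^2$. So they lie in $\mathcal{G}$ for large $\omega$. The argument of (a) shows that the $P_i$ have order at most $k-1$ in $y$. Therefore, uniformly on $\Sigma$,
\[ P_\omega = P + o(1), \qquad E_\omega = E + t \beta \cos \theta \; \sigma + o(1) . \]
Here $\sigma = \sum c_i \sigma_i$, and the trace free symmetric tensor $\sigma_i$ is now the slope of $E_i$.

Let $B_0$ be a trace free symmetric endomorphism field for $g$, with $|B_0| < \delta$. Let $X$ be a skew symmetric one supported in the chart. Put
\[ B(\theta) = e^{X \cos \theta} B_0 \, e^{-X \cos \theta} . \]
Carry $B(\omega \, \xi \cdot x)$ over to $g_\omega$ by the positive symmetric bundle isometry from $g$ to $g_\omega$, which tends uniformly to the identity, and use the result as $B$ in (\ref{ineq}). Its eigenvalues are those of $B_0$. Hence the functions $N$ and $|B|$ depend neither on $\omega$ nor on $t$.

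All the terms of (\ref{ineq}) except the first have limits independent of $t$. For $\int N H \tr T \, d\mu$ this follows from \emph{Proposition \ref{osc}}. For the others, $P_\omega$ and $\Delta_{g_\omega} N$ converge uniformly. The scalar curvature of $g_\omega$ is bounded and converges weakly to $S$, since it is affine in the second derivatives. The limit of the first term is affine in $t$, with slope
\[ 2 \int N \beta \, \langle \sigma, C \rangle \, d\mu, \qquad C = \frac{1}{2\pi} \int_0^{2\pi} B(\theta) \cos \theta \, d\theta . \]
The slope must vanish for every $\beta$, so $\langle \sigma, C \rangle = 0$. Differentiating in $X$ at $X = 0$ gives $\tr ( X [ B_0, \sigma ] ) = 0$ for all skew $X$. Thus $\sigma$ commutes with every small trace free symmetric $B_0$. Being trace free, it is $0$. By \emph{Proposition \ref{span}} each $\sigma_i$ is $0$, and the $E_i$ have order at most $k-1$ in $y$.

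\vspace{1pc}
(c) Near any point there are coordinates with $\alpha \equiv 0$ and $y = O(|x|^2)$. One starts from normal coordinates and replaces $x^1$ by $\int_0^{x^1} \sqrt{\det g} \; dx^1$. By (a) and (b) it follows that $P_i = \phi_i'(H)$ for a function $\phi_i$ of one variable.

The integral $K_i = I_i - \int \phi_i(H) \, d\mu$ is then independent of $H$, for every metric $g$. The trace free part of its gradient is $E_i$, so $E_i$ may be computed with $H$ constant. By (b), in the same coordinates it has the value that it has for the flat metric. That value is $O(n)$ invariant and trace free, hence zero. So the gradient of $K_i$ is $\tau g$, where $\tau$ is a local invariant. Since $K_i$ is invariant under diffeomorphisms, $\tau g$ is divergence free, and $\tau$ is constant on $\Sigma$. Any two jets occur in one metric, so this constant does not depend on $g$. Thus $K_i = 2 \tau |\Sigma| + $ constant, and we add $2\tau$ to $\phi_i$.

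\vspace{1pc}
2. Fix $(g,H) \in \mathcal{U}$ and take $B = 0$, so that $N$ is a function of $H$. Put
\[ \phi = \sum c_i \phi_i, \qquad \lambda = - \tfrac12 N(H) \, \phi'(H) \; \geq \; 0 . \]
For any $n \geq 2$, (\ref{ineq}) now reads
\begin{equation} \label{last}
 \int \lambda S \, d\mu \; \leq \; \int \Big( \phi'' N' \, |\nabla H|^2 + N H \phi + \tfrac{n+1}{n} \lambda H^2 \Big) \, d\mu .
\end{equation}
We vary $g$ and keep $H$ and $d\mu$ fixed. By 1., this does not change $c$ or $\lambda$, and the right side is continuous in the $C^0$ norm of $g$.

Suppose $\lambda > 0$ on an open set. Shrinking the set, write $g = dx^2 + g_x$ there, where $x$ is a distance function. With a cutoff $\beta \not\equiv 0$ supported in this set, put
\[ g_\omega = e^{-2(n-1)p} dx^2 + e^{2p} g_x, \qquad p = \omega^{-3/4} \beta \cos \omega x . \]
The area element is unchanged, and the left side of (\ref{flex}) is $O(\omega^{-1/4})$. So $g_\omega \in \mathcal{G}$ for large $\omega$.

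The level sets of $x$ have the lapse $e^{-(n-1)p}$, and their shape operators are $e^{(n-1)p} ( p_x \, \mathrm{Id} + A_x )$, where $A_x$ is the shape operator for $g$. The derivatives of $p$ along the level sets are bounded. Applying (\ref{var2}) to this foliation, we get
\begin{align*}
 S(g_\omega) &= -(n-1) \, e^{2(n-1)p} \big( 2 p_{xx} + (3n-2) p_x^2 \big) + O(1 + |p_x|) \\
 &= - \big( e^{2(n-1)p} \big)_{xx} + (n-1)(n-2) \, e^{2(n-1)p} p_x^2 + O(1 + |p_x|) .
\end{align*}
Integrate against $\lambda \, d\mu$. The first term stays bounded, after two integrations by parts. The last is $O(\omega^{1/4})$. For $n \geq 3$ the middle term is at least a positive multiple of $\omega^{1/2}$. This contradicts (\ref{last}).

Hence $\sum c_i \phi_i'(H) = 0$ at every element of $\mathcal{U}$. By \emph{Proposition \ref{span}} the $\phi_i$ are constant.
\done

\section{Applications}

\subsection{Flows in arbitrary manifolds with $R \geq 0$}

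\begin{theorem} \label{class}
Let $F$ be a local functional, defined on all hypersurfaces in manifolds with $R \geq 0$. It is nondecreasing along every smooth inverse mean curvature flow in these manifolds if and only if it has the following form on these hypersurfaces.

$1.$ For $n = 2$, $F = \Psi( |\Sigma|, m_H )$, where both partial derivatives of $\Psi$ are nonnegative.

$2.$ For $n \geq 3$, $F$ is a nondecreasing function of $|\Sigma|$.
\end{theorem}

\noindent \emph{Proof}

Let $F$ be monotone. Take $N = 1/H$, and the box in which $\mathcal{G}$ is the set of all metrics, $J = (0, \infty)$ and $\delta = \infty$. Each member of this box agrees to high order with a leaf of a metric (\ref{normal}) with $R > 0$. So $\dot F \geq 0$, and \emph{Theorem \ref{main}} applies. Its conclusions extend by continuity to $R \geq 0$, since we can make $R$ positive by decreasing $\tr g_2$ slightly. This proves 2., because the area grows like $e^t$.

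Let $n = 2$. Near a point where $dH \neq 0$, choose coordinates $(x,z)$ with $x = H$ and $d\mu = dx \, dz$. The metrics with this area element are those with an orthonormal coframe
\[ \theta^1 = e^{-p} dx, \qquad \theta^2 = e^{p} ( dz + q \, dx ) . \]
We may change $p$ and $q$ freely on a compact subset of the chart without changing $\lambda$. Arrange that $p_z \neq 0$ at the given point. Since $|\nabla H|^2 = e^{2p}$, the right side of (\ref{last}) does not depend on $q$. On the other hand
\[ S \, d\mu = -2 \, d \big( \, e^{-p} p_z \, \theta^1 + e^{p} ( p_x - q p_z - q_z ) \, \theta^2 \, \big) . \]
Integrating by parts, we find that adding a compactly supported function $\zeta$ to $q$ adds
\[ 2 \int \lambda_x \, e^{2p} p_z \, \zeta \; dx \, dz \]
to the left side of (\ref{last}). As $\zeta$ is arbitrary, $\lambda_x = 0$ at the given point. That is, $\sum c_i ( \phi_i'(H)/H )' = 0$. By \emph{Proposition \ref{span}}, each $\phi_i$ is a linear combination of $1$ and $H^2$. Thus $F = \Psi( |\Sigma|, m_H )$.

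Finally, (\ref{var2}) and the Gauss--Bonnet theorem give Geroch's formula
\[ \dot m_H = \frac{ |\Sigma|^{1/2} }{ (16 \pi)^{3/2} } \int \Big( R + |B|^2 + 2 \frac{ |\nabla H|^2 }{H^2} \Big) \, d\mu , \]
and $\dot F = |\Sigma| \, \partial_1 \Psi + \dot m_H \, \partial_2 \Psi$. With $H$ constant and $B = 0$, we can give $\dot m_H$ any positive value at any attainable pair $( |\Sigma|, m_H )$. So the sign conditions are necessary, and they are clearly sufficient.
\done

\subsection{Flows that start at a horizon}

A proof of the Penrose inequality needs monotonicity only along the flow from the horizon of an asymptotically flat manifold. One might also try another speed. The next theorem deals with both possibilities.

\begin{theorem} \label{horizon}
Let $n \geq 3$, let $N$ be any speed, and let $F$ be a local functional defined on the leaves of all exterior regions. Suppose $\dot F \geq 0$ at each leaf on which $N$ is defined. Then on the symmetric spheres of the Schwarzschild metrics of positive mass, $F$ depends on the radius but not on the mass.
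\end{theorem}

\begin{corollary}
In ambient dimension at least four, there is no local functional that, in every exterior region, is nondecreasing along the inverse mean curvature flow from the horizon and converges to the total mass.
\end{corollary}

The corollary is the case $N = 1/H$, since a function of the radius cannot have two different limits. The theorem also covers the powers of $H$, the unit speed, and quotients of elementary symmetric functions of the principal curvatures.

\vspace{1pc}
\noindent \emph{Proof of the Theorem}

Fix $r_0$ and $v_0$, and take the box of \emph{Proposition \ref{realize}}. Decrease $J$ and $\delta$ until $N$ is defined on it. Then $F$ is defined on the box, and $\dot F \geq 0$ there. By \emph{Theorem \ref{main}}, $F$ is a function of the area on the box. A Schwarzschild sphere of radius $r_0$ with $v$ near $v_0$ is a limit of members of the box with the same area, obtained by decreasing $\tr g_2$. So on the Schwarzschild spheres of radius $r_0$, $F$ is a locally constant function of $v = 1 - 2m r_0^{1-n} \in (0,1)$.
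\done

\subsection{Flows near the Euclidean one}

The test metrics above have large curvature. This leaves room for functionals that are defined only near round spheres, for example those that contain $\sqrt{S}$. If they scale like a mass, a second variation excludes them as well.

\begin{theorem} \label{near}
Let $n \geq 3$. Let $F$ have the form \textnormal{(\ref{local})}, where $\Phi$ and the $f_i$ need only be smooth and defined near their arguments for the round spheres of $\mathbb{R}^{n+1}$. Assume that

$1.$ $F$ is multiplied by $a^{n-1}$ when $G$ is multiplied by a constant $a^2$.

$2.$ $F = m$ on the symmetric unit sphere of the Schwarzschild metric of mass $m$, for small $m \geq 0$.

Then there are scalar flat metrics \textnormal{(\ref{normal})} on an annulus, arbitrarily close to the flat metric in the $C^\infty$ topology, along whose leaves $F$ fails to be nondecreasing.
\end{theorem}

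\noindent \emph{Proof}

(a) Let $\gamma_0$ be the unit round metric, and let $\langle \, \cdot \, \rangle$ denote the mean over $S^n$. The functional $m_0 = \frac12 r^{n-1} ( 1 - \langle v \rangle )$ is a function of $|\Sigma|$ and $\int H^2 d\mu$, and satisfies 1. and 2. When $R = 0$, (\ref{scal}) gives
\begin{equation} \label{mzero}
 2n \, r^{1-n} m_0' = n(n-1) - \langle S_\gamma \rangle + \tfrac14 \langle v |\gamma'|^2 \rangle + 2 \langle |\nabla \log u|^2 \rangle .
\end{equation}
Let $Y$ be a spherical harmonic of degree $l \geq 2$ with $\langle Y^2 \rangle = 1$. Put
\[ \kappa = l(l+n-1), \qquad k = \kappa - n, \qquad Z = Y \gamma_0 + \frac{n}{\kappa} \nabla^2 Y . \]
Then $Z$ is trace free, and $\langle |Z|^2 \rangle = n(n-1) k / \kappa$ by Bochner's formula.

For a smooth function $p(s)$ take $\gamma_s = \gamma_0 \exp ( 2 \epsilon \, p(s) Z )$. As in [Ba], the equation $R = 0$ is parabolic for $u$. For small $\epsilon$ it has a solution on $0 \leq s \leq 1$ with $u(0) = 1 + \epsilon w_0 Y$, depending smoothly on $\epsilon$. Up to a Lie derivative, the first variation of $\gamma$ is the conformal variation $2pY\gamma_0$. So the first variation of $S_\gamma$ is $2(n-1) k p Y$. Since $\gamma_0$ is critical for $\langle S_\gamma \rangle$ at fixed volume, the conformal formula also gives
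\[ \langle S_\gamma \rangle = n(n-1) + \epsilon^2 (n-1)(n-2) \, k p^2 + O(\epsilon^3) . \]
Linearizing (\ref{scal}), we find $u = 1 + \epsilon \, w(s) Y + O(\epsilon^2)$, where
\begin{equation} \label{lin}
 n w' = -(n-1) k p - (k + n^2) w .
\end{equation}
The values of $w, p, p', p'', \ldots$ at $s = 0$ are arbitrary.

\vspace{1pc}
(b) The equation $R = 0$ determines the $s$ derivatives of $v$. By 1., $r^{1-n}(F - m_0)$ is therefore a function of $v$, $\gamma$ and finitely many $s$ derivatives of $\gamma$, and does not involve $s$. Its first variation at the flat data is $O(n+1)$ invariant. So it vanishes on trace free tensor fields and on functions of mean zero. By 2., it also vanishes on constant variations of $v$. Hence
\[ 2n \, r^{1-n} ( F - m_0 ) = \epsilon^2 q + O(\epsilon^3), \]
where $q$ is a quadratic form in $w, p, \ldots, p^{(j)}$ with coefficients independent of $s$. By (\ref{mzero}), $2n \, r^{1-n} F' = \epsilon^2 Q + O(\epsilon^3)$, with
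\[ Q = q' + (n-1) q + n(n-1) \frac{k}{\kappa} \, p'^2 + 2 \kappa w^2 - (n-1)(n-2) \, k p^2 . \]
Suppose the theorem is false. Then $Q$ is positive semidefinite for every $l \geq 2$. If $j \geq 1$, then $Q$ is affine in $p^{(j+1)}$, so $q$ does not contain $p^{(j)}$. Thus
\[ q = a p^2 + 2b \, pw + c w^2 . \]

We claim that $a, b, c$ are polynomials in $k$, and that $a$ and $b$ vanish at $k = 0$. They may be computed with $\gamma_s$ independent of $s$. In that case the $g_j$ are local expressions in $(g,H)$. So $F - m_0$ becomes a smooth function of integrals of local invariants of $(g,H)$, with a critical point at the round sphere. Its Hessian annihilates Lie derivatives, and may be evaluated on
\[ \delta g = 2pY\gamma_0, \qquad \delta H = -n w Y . \]
The first variations of the integrals vanish because $\langle Y \rangle = 0$. Their second variations are given by $O(n+1)$ invariant differential operators on functions, that is, by polynomials in $\Delta$. The same polynomials apply for $l = 1$, where $k = 0$ and $Y \gamma_0$ is itself a Lie derivative. This proves the claim.

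\vspace{1pc}
(c) By (\ref{lin}), the matrix of $Q$ in the variables $(p', p, w)$ is
\[ \begin{pmatrix}
 n(n-1) \frac{k}{\kappa} & a & b \\[4pt]
 a & (n-1) \big( a - \frac{2kb}{n} - (n-2)k \big) & - \frac{\kappa b + (n-1) k c}{n} \\[4pt]
 b & - \frac{\kappa b + (n-1) k c}{n} & 2\kappa - \big( \frac{2k}{n} + n + 1 \big) c
\end{pmatrix} . \]
Its first entry is bounded. We compare degrees in the three principal minors of size two as $k \to \infty$.

If $b = 0$, the $(p', p)$ minor forces $a = 0$, and the middle entry is negative. So $\deg b \geq 1$. The $(p', p)$ minor now gives $2 \deg a \leq \deg b + 1$, and the $(p', w)$ minor gives $\deg c \geq 2 \deg b - 1$. If $\deg c > \deg b$, the $(p,w)$ minor is negative for large $k$. Hence $\deg b = \deg c = 1$, and
\[ a = a_1 k, \qquad b = b_1 k, \qquad c = c_1 k + c_0 . \]
Put $p' = k \sigma$ and $z = w + (n-1) p$. Dividing $Q$ by $k^2$ and letting $k \to \infty$, we get
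\[ n(n-1) \sigma^2 + 2 \sigma ( a_1 p + b_1 w ) - \frac{2}{n} ( b_1 p + c_1 w ) z \; \geq \; 0 . \]
This form vanishes on the line $\sigma = z = 0$, so the line lies in its kernel. Therefore $a_1 p + b_1 w$ and $b_1 p + c_1 w$ are multiples of $z$. Taking $\sigma = 0$ shows $c_1 \leq 0$. With $\tau = -(n-1) c_1 \geq 0$, we have
\[ a = -(n-1) \tau k, \qquad b = - \tau k . \]
The $(p', p)$ minor is then nonnegative only if
\[ \kappa \tau^2 + \big( n(n-1) - 2k \big) \tau + n(n-2) \; \leq \; 0 . \]
For $l = 2$ this reads
\[ 2(n+1) \tau^2 + (n+1)(n-4) \tau + n(n-2) \; \leq \; 0 . \]
It is impossible for $n \geq 4$, because $\tau \geq 0$. For $n = 3$ the left side is $8\tau^2 - 4\tau + 3$, which is always positive.
\done

The analyticity of $\Phi$ was used only in \emph{Proposition \ref{span}}, and \emph{Theorem \ref{near}} does without it. We do not know the answer to the following question.

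\vspace{1pc}
\emph{Do Theorems \ref{class} and \ref{horizon} remain true when $\Phi$ is merely smooth?}

\vspace{2pc}
\noindent \textbf{\Large{References}}

\vspace{1pc}
\noindent
[BCO] J. M. Ball, J. C. Currie, and P. J. Olver, \emph{Null Lagrangians, weak continuity, and variational problems of arbitrary order}, J. Funct. Anal. \textbf{41} (1981), 135-174.

\vspace{1pc}
\noindent
[Ba] R. Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Diff. Geom. \textbf{37} (1993), 31-71.

\vspace{1pc}
\noindent
[Br] H. L. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Diff. Geom. \textbf{59} (2001), 177-267.

\vspace{1pc}
\noindent
[BL] H. L. Bray and D. A. Lee, \emph{On the Riemannian Penrose inequality in dimensions less than eight}, Duke Math. J. \textbf{148} (2009), 81-106.

\vspace{1pc}
\noindent
[G] R. Geroch, \emph{Energy extraction}, Ann. New York Acad. Sci. \textbf{224} (1973), 108-117.

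\vspace{1pc}
\noindent
[H] S. W. Hawking, \emph{Gravitational radiation in an expanding universe}, J. Math. Phys. \textbf{9} (1968), 598-604.

\vspace{1pc}
\noindent
[HI] G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Diff. Geom. \textbf{59} (2001), 353-437.

\vspace{1pc}
\noindent
[JW] P. S. Jang and R. M. Wald, \emph{The positive energy conjecture and the cosmic censor hypothesis}, J. Math. Phys. \textbf{18} (1977), 41-44.

\vspace{1pc}
\noindent
[MS] C. Mantoulidis and R. Schoen, \emph{On the Bartnik mass of apparent horizons}, Class. Quantum Grav. \textbf{32} (2015), 205002.

\vspace{1pc}
\noindent
[Ma] M. Mars, \emph{Present status of the Penrose inequality}, Class. Quantum Grav. \textbf{26} (2009), 193001.

\vspace{1pc}
\noindent
[MTX] P. Miao, L.-F. Tam, and N. Xie, \emph{Quasi-local mass integrals and the total mass}, J. Geom. Anal. \textbf{27} (2017), 1323-1354.

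\vspace{1pc}
\noindent
[Mo] J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286-294.

\end{document}
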